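\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\z}{\bm{z}}
\DeclareMathOperator{\vol}{vol}

\title{High dimensional additive models\\ without conditions on the design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies additive regression with many components when nothing is assumed about the dependence among the explanatory variables. The components may belong to arbitrary convex symmetric classes. We prove that, for every design, the squared critical radius of an additive model is at most a universal constant times the sum of the squared critical radii of its components. Least squares rates therefore add up, whatever the degree of concurvity, and this gives an oracle inequality for two-step estimators that holds after any variable selection. We then determine, up to universal constants, the minimax in-sample risk of the sparse additive model under the least favorable design. The formula involves only one component class, and shows that for classes of smoothness $\nu$ the smoothing cost is linear in the number of components if $\nu>1/2$ and superlinear if $\nu<1/2$. Finally, for $s$ Sobolev components among $d$, the minimax out-of-sample risk over all distributions of the explanatory variables is shown to be of order $sn^{-2\nu/(2\nu+1)}+s^{2}\log(ed/s)/n$.
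\end{abstract}

\section{Introduction}

Consider the additive regression model
\begin{equation}
y_{i}=\mu^{*}(\z_{i})+u_{i},\quad \mu^{*}(\z)=c^{*}+g_{1}^{*}(z_{1})+\cdots+g_{d}^{*}(z_{d}),\quad 1\le i\le n, \label{model}
\end{equation}
where $\z_{i}=(z_{i1},\dots,z_{id})'$ is a vector of explanatory variables, $u_{i}$ is a centered error, and $g_{j}^{*}$ belongs to a given class $\G_{j}$. At most $s$ components are nonzero, and $T^{*}$ denotes the set of their indices. Both $d$ and $s$ may be large.

Stone (1985) showed that, for fixed $d$, an additive function can be estimated as fast as a function of one variable. Much of the later theory aims to extend this principle to many components, in the form that each component should cost what it would cost alone, plus a price for finding it. For components of smoothness $\nu$, the resulting rate is
\begin{equation}
sn^{-2\nu/(2\nu+1)}+\frac{s\log(ed/s)}{n}. \label{classical}
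\end{equation}
See Meier et al.\ (2009), Koltchinskii and Yuan (2010), Raskutti et al.\ (2012), Suzuki and Sugiyama (2013), Yuan and Zhou (2016) and Tan and Zhang (2019) for this line of work. Kato (2012), which is our starting point, analyzed estimators that first select variables and then smooth, and split their risk into an oracle term, a term for redundant components and a term for missed components.

Rates like (\ref{classical}) are usually derived from independence of the explanatory variables, or from an inequality such as
\begin{equation}
\sum_{j\in T}\|g_{j}\|_{2}^{2}\le\alpha(T)\Big\|\sum_{j\in T}g_{j}\Big\|_{2}^{2} \label{alpha}
\end{equation}
for centered components. This turns a bound on the error of the sum into bounds on the errors of the components, to which univariate theory applies. The factor $\alpha(T)$ multiplies even the oracle term in Kato (2012), and it is infinite as soon as one variable in $T$ is a smooth function of another. Without (\ref{alpha}), the obvious argument is to cover each class separately, which gives $s^{(2\nu+2)/(2\nu+1)}$ in place of $s$. The difficulty is present even when no selection is needed. Sadhanala and Tibshirani (2019) describe such a condition as critical to their linear dependence on the dimension, and Ferrere et al.\ (2026) name bounds on the joint density as the main limitation of their results. The main exception is Suzuki (2012), whose Bayesian estimator needs no such condition when the components lie in reproducing kernel Hilbert spaces.

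We ask what remains of Stone's principle when the design is arbitrary and the classes are only convex and symmetric. There are three findings.

The first is that least squares rates always add up. Let $\delta(\G)$ denote the critical radius of a class $\G$, the usual fixed point of its local Gaussian complexity. Theorem \ref{thm1} states that, for every design,
\begin{equation}
\delta(\G_{1}+\cdots+\G_{s})^{2}\le C\{\delta(\G_{1})^{2}+\cdots+\delta(\G_{s})^{2}\} \label{sub}
\end{equation}
with a universal constant $C$. The classes need not be bounded or satisfy any entropy condition. The reverse inequality, with constant one, holds for orthogonal components. Hence concurvity can raise the critical radius above its value in the orthogonal case by a constant factor at most. From (\ref{sub}) we obtain an in-sample version of Kato's bound for general seminorm penalties, with no factor $\alpha(T)$ and no growth condition (Theorem \ref{thm2}).

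The second finding is the minimax in-sample risk under the least favorable design. Theorem \ref{thm3} determines it up to universal constants, in terms of how well a single component can fit pure noise. For classes of smoothness $\nu\ne1/2$ it is of order
\[
\min\Big\{1,\ s^{\max\{1,\,2/(2\nu+1)\}}n^{-2\nu/(2\nu+1)}+\frac{s\log(ed/s)}{n}\Big\}.
\]
Thus (\ref{classical}) survives arbitrary dependence if $\nu>1/2$, and fails if $\nu<1/2$.

The third finding concerns prediction at a new point. For Sobolev components, the minimax risk over all distributions of $\z_{1}$ is of order
\[
sn^{-2\nu/(2\nu+1)}+\frac{s^{2}\log(ed/s)}{n}
\]
(Theorem \ref{thm4}). Here arbitrary dependence costs exactly a factor $s$ in the second term of (\ref{classical}), and nothing in the first.

Our proofs never bound the errors of individual components, which need not be identified. We measure a class by how cheaply it can be covered by translates of itself, shrunk by one half, up to a remainder of small Gaussian width. Such coverings can be added, and we show that their cost is equivalent to the squared critical radius.

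Section 2 defines the estimators. Section 3 states the results and compares them with earlier work, and Section 4 concludes. Section 5 proves Theorems \ref{thm1} and \ref{thm3}. The other proofs are in the Appendices.

\medskip
\noindent{\bf Notation}: $C$ and $c$ are positive universal constants that may change from line to line. The constants hidden in $\lesssim$ and $\asymp$ may depend on the noise level and the function class, but not on $n,d,s$ or the design. We write $|x|$ for the Euclidean norm and $B$ for the Euclidean unit ball. The vectors $\gamma$ and $\varepsilon$ have independent standard normal and Rademacher entries, respectively. For a bounded set $A$, put
\[
w(A):=\E\sup_{x\in A}\langle\gamma,x\rangle,\qquad b(A):=\E\sup_{x\in A}\langle\varepsilon,x\rangle\le\sqrt{\pi/2}\,w(A).
\]
Sums of sets are Minkowski sums. A \emph{body} is a compact convex set $K$ with $K=-K$; its interior may be empty. Finally, $\|g\|_{2,n}^{2}:=n^{-1}\sum_{i\le n}g(\z_{i})^{2}$, and $\|g\|_{2}^{2}:=\E[g(\z_{1})^{2}]$ when the design is random.

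\section{Estimation methods}

We use three procedures. Minimizers are assumed to exist and to be chosen measurably.

\medskip
\noindent{\bf Constrained least squares}: Let $\hat\mu$ minimize $\sum_{i}\{y_{i}-\mu(\z_{i})\}^{2}$ over all $\mu=c+\sum_{j\in T}g_{j}$ with $c\in\R$, $g_{j}\in\G_{j}$ and $|T|=s$. For $s=d$ this is a convex program.

\medskip
\noindent{\bf Two-step estimation}: Choose $\hat T\subset\{1,\dots,d\}$ from the data by any method. Then let $\tilde\mu=\tilde c+\sum_{j\in\hat T}\tilde g_{j}$ minimize
\begin{equation}
\frac{1}{2n}\sum_{i=1}^{n}\Big\{y_{i}-c-\sum_{j\in\hat T}g_{j}(z_{ij})\Big\}^{2}+\sum_{j\in\hat T}\lambda_{j}^{2}I_{j}(g_{j})^{p}, \label{pls}
\end{equation}
where $I_{j}$ is a seminorm on a linear space of functions and $p\ge1$. The estimator of Kato (2012) has $p=2$ and $I_{j}(g)^{2}=\int_{0}^{1}(g^{(\nu)})^{2}$. Taking $p=1$ and the total variation of $g^{(\nu-1)}$ gives additive locally adaptive splines.

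\medskip
\noindent{\bf Recursive refitting}: This is used only for prediction at a new point. Let $H$ be the Sobolev space $W_{2}^{\nu}([0,1])$, for a positive integer $\nu$, with
\[
\|g\|_{H}^{2}:=\sum_{l<\nu}g^{(l)}(0)^{2}+\int_{0}^{1}(g^{(\nu)})^{2}.
\]
By Taylor's formula, its reproducing kernel satisfies $k_{H}(z,z)\le3$. Put $q:=2\log(ed/s)$, $\eta:=\{3(q-1)d^{2/q}\}^{-1}$ and $n_{0}:=\lfloor n/2\rfloor$. For $\theta\in H^{d}$, let $\|\theta\|_{q}:=(\sum_{j}\|\theta_{j}\|_{H}^{q})^{1/q}$. Let $\hat\mu^{(t)}$ be the constrained least squares estimator computed from the first $t$ observations, taken in random order. Starting from $\theta_{n_{0}+1}=0$, define for $n_{0}<t\le n$
\begin{align*}
f_{t}(\z)&:=\sum_{j=1}^{d}\big(\|\theta_{tj}\|_{H}/\|\theta_{t}\|_{q}\big)^{q-2}\theta_{tj}(z_{j})\qquad(f_{t}:=0\text{ if }\theta_{t}=0),\\
\theta_{t+1,j}&:=\theta_{tj}+\eta\{\hat\mu^{(t)}(\z_{t})-f_{t}(\z_{t})\}k_{H}(z_{tj},\cdot).
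\end{align*}
The estimator $\bar\mu$ is the average of these $f_{t}$.

\begin{remark}
The recursion is the $p$-norm algorithm (Gentile, 2003; Kivinen et al., 2006) in its group form (Kakade et al., 2012). We run it on fitted values instead of responses, which removes most of the noise. Foster et al.\ (2024) also feed offline estimates to an online learner, for a different purpose.
\end{remark}

\section{Theoretical study}

\subsection{Basic conditions}

\begin{description}
\item[(C1)] (Design) The points $\z_{1},\dots,\z_{n}$ are fixed and arbitrary. Each variable $z_{j}$ takes values in an arbitrary set.
\item[(C2)] (Errors) The $u_{i}$ are independent and centered, and either (a) $\E[\exp(81u_{i}^{2}/\sigma^{2})]\le2$ for all $i$, or (b) they are normal with variances at most $\sigma^{2}$.
\item[(C3)] (Classes) Each $\G_{j}$ is nonempty and convex, and $\G_{j}=-\G_{j}$.
\end{description}

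Condition (C1) imposes no restriction, and random designs are handled by conditioning. A variable may be a vector and different variables may overlap, so models with interactions are included. Condition (C2) says that the errors are subgaussian; the number $81$ only fixes the scale of $\sigma$.

A class $\G$ is said to \emph{$t$-shatter} points $x_{1},\dots,x_{m}$ if there are levels $h_{1},\dots,h_{m}$ such that, for every $\omega\in\{\pm1\}^{m}$, some $g\in\G$ has $\omega_{i}\{g(x_{i})-h_{i}\}\ge t$ for all $i$. The shattering dimension $v(\G,t)$ is the supremum of such $m$. Subsets of $\R^{n}$ are regarded as classes of functions on $\{1,\dots,n\}$. The next condition is used only to compute examples.

\begin{description}
\item[(C4)] (Smoothness $\nu>0$) The class $\G$ is uniformly bounded, and $v(\G,t)\asymp t^{-1/\nu}$ as $t\to0$.
\end{description}

By the classical entropy bounds (Birman and Solomjak, 1967) and the usual construction with disjoint bumps, (C4) holds for balls of $H$, and for norm balls of functions whose $(\nu-1)$th derivative has bounded variation. It holds with $\nu=\beta/k$ for H\"older balls of order $\beta$ on $[0,1]^{k}$.

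\subsection{Subadditivity of the critical radius}

The critical radius of a convex symmetric class $\F$ is
\[
\delta(\F):=\inf\Big\{\delta>0:\ \E\sup_{f\in\F,\,\|f\|_{2,n}\le\delta}\frac{\sigma}{n}\sum_{i=1}^{n}\gamma_{i}f(\z_{i})\le\delta^{2}\Big\}.
\]
Put $\delta_{j}:=\delta(\G_{j})$. This number depends on the design only through the values of the $j$th variable.

\begin{theorem}\label{thm1}
Assume (C1) and (C3). For every $T\subset\{1,\dots,d\}$,
\[
\delta\Big(\sum_{j\in T}\G_{j}\Big)^{2}\le C\sum_{j\in T}\delta_{j}^{2}.
\]
\end{theorem}

\begin{corollary}\label{cor1}
Assume (C1)--(C3). The constrained least squares estimator satisfies
\[
\E\|\hat\mu-\mu^{*}\|_{2,n}^{2}\le C\max_{|T|=s}\sum_{j\in T}\delta_{j}^{2}+\frac{C\sigma^{2}}{n}\Big\{1+\log\binom{d}{s}\Big\}.
\]
If all $\G_{j}$ equal a class satisfying (C4) with $\nu>1/2$, then $\delta_{j}^{2}\lesssim n^{-2\nu/(2\nu+1)}$, and $\hat\mu$ attains the rate (\ref{classical}) for every design.
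\end{corollary}

The proof also applies to least squares over any subset of the model that contains $\mu^{*}$. For example, additive isotonic regression with $d$ components, each bounded by one, has in-sample risk $\lesssim dn^{-2/3}$ for every design, since bounded monotone functions have bounded variation.

\begin{remark}
If the classes are mutually orthogonal on the design, adding their localized versions gives $\delta(\sum_{j}\G_{j})^{2}\ge\sum_{j}\delta_{j}^{2}$. Symmetry cannot be dropped. The cone $K=\{x\in\R^{n}:x_{1}\ge\sqrt n\,|(x_{2},\dots,x_{n})|\}$ and its negative both have $\delta^{2}\le4\sigma^{2}/n$, while their sum is $\R^{n}$.
\end{remark}

\subsection{A generic bound on the two-step estimator}

In this subsection, $\delta_{j}$ is the critical radius of $\{g:I_{j}(g)\le1\}$, and $\mu^{*}$ may be any function.

\begin{theorem}\label{thm2}
Assume (C1) and (C2). Take $\lambda_{j}\ge A\max\{\delta_{j},\sigma/\sqrt n\}$, where $A$ is a sufficiently large universal constant. Fix $t>0$ and positive weights $\pi(T)$ with $\sum_{T}\pi(T)\le1$. With probability at least $1-e^{-t}$, the following holds for every choice of $\hat T$ and every $\mu=c+\sum_{j\in\hat T}g_{j}$:
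\begin{multline*}
\|\tilde\mu-\mu^{*}\|_{2,n}^{2}+\sum_{j\in\hat T}\lambda_{j}^{2}I_{j}(\tilde g_{j})^{p}\\
\le\|\mu-\mu^{*}\|_{2,n}^{2}+3\sum_{j\in\hat T}\lambda_{j}^{2}\{1+I_{j}(g_{j})^{p}\}+\frac{C\sigma^{2}}{n}\Big\{1+t+\log\frac{1}{\pi(\hat T)}\Big\}.
\end{multline*}
\end{theorem}

The weights are not used by the estimator, so they may depend on $T^{*}$. Consider model (\ref{model}) with either of the two penalties in Section 2, and suppose that $\sum_{j}I_{j}(g_{j}^{*})^{p}\lesssim s$. The unit ball of $I_{j}$ lies in the sum of a $\nu$-dimensional space and a class satisfying (C4). By Theorem \ref{thm1} and Corollary \ref{cor1}, we may take $\lambda_{j}\asymp n^{-\nu/(2\nu+1)}$. Choose $\pi(T)=2^{-s-k-1}d^{-k}$ with $k=|T\setminus T^{*}|$. Then, with probability at least $1-e^{-t}$,
\begin{equation}
\|\tilde\mu-\mu^{*}\|_{2,n}^{2}-\Big\|\sum_{j\in T^{*}\setminus\hat T}g_{j}^{*}\Big\|_{2,n}^{2}
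\lesssim sn^{-\frac{2\nu}{2\nu+1}}+|\hat T\setminus T^{*}|\Big(n^{-\frac{2\nu}{2\nu+1}}+\frac{\log d}{n}\Big)+\frac tn. \label{three}
\end{equation}
This is Kato's three-term bound, now in the empirical norm and with no condition on the design, on $|\hat T|$, or on the growth of $d$ and $s$.

\subsection{The minimax risk over all designs}

Let all $\G_{j}$ equal one class $\G$, and let the $u_{i}$ be i.i.d.\ $N(0,\sigma^{2})$. Define
\[
\mathcal R(n,d,s):=\sup_{\z_{1},\dots,\z_{n}}\ \inf_{\check\mu}\ \sup_{\mu^{*}}\ \E\|\check\mu-\mu^{*}\|_{2,n}^{2},
\]
where $\check\mu$ ranges over all estimators and $\mu^{*}$ over model (\ref{model}). For an integer $N\ge1$ and $\tau>0$, put
\[
\Gamma(N,\tau):=\sup_{x_{1},x_{1}',\dots,x_{N},x_{N}'}\E\Big[1-\inf_{g\in\G}\frac{1}{N\tau^{2}}\sum_{i=1}^{N}\big\{\tau\varepsilon_{i}-(g(x_{i})-g(x_{i}'))\big\}^{2}\Big].
\]
This is the largest expected coefficient of determination that a single component can achieve on $N$ observations of pure noise of size $\tau$. Differences are taken in order to remove the intercept.

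\begin{theorem}\label{thm3}
There is a universal constant $c_{0}\in(0,1/2)$ with the following property. Let $\G$ be convex, symmetric and compact under pointwise convergence, and let $1\le s\le d$. Suppose that $g(x)-g(x')\ge\sigma\sqrt{\log(ed/s)/n}$ for some $g\in\G$ and some $x,x'$. Define
\[
N^{*}:=\inf\big\{N\ge1:\ s\,\Gamma(N,\sigma\sqrt{N/n})\le c_{0}\big\},\qquad\inf\emptyset:=\infty.
\]
Then
\[
c\le\frac{n\,\mathcal R(n,d,s)}{\sigma^{2}\min\{n,\ N^{*}+s\log(ed/s)\}}\le C.
\]
\end{theorem}

The condition on $g(x)-g(x')$ only says that $\G$ contains a component large enough to be detected. The theorem reduces a problem about all configurations of $d$ variables to a calculation about one variable. Roughly, the effective dimension $N^{*}$ is the number of points at which $s$ spurious coefficients of determination add up to a constant.

\begin{corollary}\label{cor2}
Let $\G$ be convex, symmetric and compact under pointwise convergence, and let it satisfy (C4) with $\nu\ne1/2$. For all $n$ and $1\le s\le d$,
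\[
\mathcal R(n,d,s)\asymp\min\Big\{1,\ s^{\max\{1,\,2/(2\nu+1)\}}n^{-2\nu/(2\nu+1)}+\frac{s\log(ed/s)}{n}\Big\}.
\]
\end{corollary}

For Lipschitz components of one variable, the smoothing cost is thus $sn^{-2/3}$. For Lipschitz components of three variables, it is $s^{6/5}n^{-2/5}$.

\subsection{Prediction at a new point}

Now let $\z_{1},\z_{2},\dots$ be i.i.d.\ with law $P$, independent of i.i.d.\ $N(0,\sigma^{2})$ errors. Let $\mathcal S$ be the set of functions $\sum_{j\in T}g_{j}(z_{j})$ with $|T|\le s$ and $\|g_{j}\|_{H}\le L$, where $L>0$ is fixed.

\begin{theorem}\label{thm4}
If $2\le s\le d$ and $\log(ed/s)\le n$, then
\[
\inf_{\check\mu}\ \sup_{P}\ \sup_{\mu^{*}\in\mathcal S}\E\|\check\mu-\mu^{*}\|_{2}^{2}\asymp sn^{-2\nu/(2\nu+1)}+\frac{s^{2}\log(ed/s)}{n},
\]
where $P$ ranges over all distributions on $[0,1]^{d}$. The estimator $\bar\mu$ attains this rate. The lower bound holds even if $P$ is known, has full support and has uniform marginals.
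\end{theorem}

In particular, assumptions on the marginal densities do not suffice to put the population norm into (\ref{three}), even when $\hat T=T^{*}=\{1,\dots,d\}$.

\begin{remark}[Truncated loss]
The additional term comes from large errors on rare events. For $s=d$ and any classes satisfying (C3), constrained least squares itself obeys
\[
\E\min\{(\hat\mu^{(n)}-\mu^{*})(\z_{n+1})^{2},\sigma^{2}\}\le7\,\E\|\hat\mu^{(n+1)}-\mu^{*}\|_{2,n+1}^{2},
\]
and Corollary \ref{cor1} bounds the right side. Indeed, by convexity $\hat\mu^{(n+1)}(\z_{n+1})$ lies between $y_{n+1}$ and $\hat\mu^{(n)}(\z_{n+1})$. With conditional probability above $1/7$, the error $u_{n+1}$ has the sign of the prediction error and exceeds $\sigma$ in size. Exchangeability completes the argument.
\end{remark}

\subsection{Comparison with other work}

The doubly penalized estimators cited in the Introduction, and the group Lasso step of Kato (2012), select variables by convex programming. They also estimate the individual components. We do not remove the design conditions for either purpose. Our results show that these conditions are not needed for smoothing or for the in-sample minimax rate.

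For reproducing kernel Hilbert spaces, the in-sample rate without design conditions is due to Suzuki (2012), who used Gaussian process priors. Corollary \ref{cor1} covers arbitrary convex symmetric classes and ordinary least squares. For bounded variation components, Sadhanala and Tibshirani (2019) obtained the rate $dn^{-2\nu/(2\nu+1)}$ under a product design or an incoherence condition. Corollary \ref{cor1} and Theorem \ref{thm2} give this rate for additive locally adaptive splines under every design. The bound of Tan and Zhang (2019) that needs no compatibility condition is the slow rate, of order $n^{-1/2}$ in $n$.

The closest geometric result that we know is due to Mourtada (2023). He characterizes the minimax coding regret of a set through local widths and \emph{global} covering numbers. One can deduce from it a subadditive bound that gives the same rates under (C4) with $\nu>1/2$. That complexity is infinite for unbounded classes and has extra logarithmic factors for finite dimensional ones, so it does not give Theorem \ref{thm1}.

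For a given design, minimax risks are described by the local entropy of the whole model (Le Cam, 1973; Birg\'e, 1983). Distribution-free rates for a single class with polynomial entropy are in Rakhlin et al.\ (2017). Rudelson and Vershynin (2006) compared entropy with the shattering dimension, without logarithmic factors, when the latter decays regularly. Lemma \ref{lem3} below uses their theorem to obtain a local comparison that needs no regularity for convex symmetric classes. This is why the constants in Theorem \ref{thm3} are universal.

\section{Conclusion}

We have shown that the least squares rates of convex symmetric components add up under every design, and have determined the minimax in-sample risk under the least favorable one. For Sobolev components we have also found the exact cost of arbitrary dependence in predicting at a new point. Two limitations remain. Our rate optimal estimators search over subsets when $s<d$, so they are not computationally efficient in general. In addition, we have not obtained an out-of-sample counterpart of Theorem \ref{thm3} for general classes.

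\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

\subsection{Preliminaries}

We use the following published results. Below, $G$ is an $m\times n$ matrix of independent standard normal entries, and $P_{I}$ is the projection onto the coordinates in $I$.

\begin{description}
\item[(F1)] (Gordon, 1988.) If $S$ is a nonempty closed subset of the unit sphere, then $\E\min_{x\in S}|Gx|\ge\sqrt{2m/\pi}-w(S)$.
\item[(F2)] (Dvoretzky--Milman; Vershynin, 2018, Theorem 11.3.3.) If $K\subset\rho B$ is a body and $m\le c\,w(K)^{2}/\rho^{2}$, then $GK\supset\frac12w(K)B$ with probability at least $0.99$.
\item[(F3)] (Sudakov; Vershynin, 2018, Section 7.4.) A bounded set $A$ can be covered by at most $\exp\{Cw(A)^{2}/t^{2}\}$ translates of $tB$.
\item[(F4)] (Haussler et al., 1994.) If a finite set $V$ of binary strings has VC dimension at most $v$, then at most $v|V|$ unordered pairs in $V$ differ in exactly one bit.
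\item[(F5)] (Rogers and Shephard, 1958.) For a body $K\subset\R^{I}\times\R^{J}$,
$\vol(P_{I}K)\vol(K\cap\R^{J})\le\binom{|I|+|J|}{|J|}\vol(K)$.
\item[(F6)] (Rudelson and Vershynin, 2006, Section 5.) Let $A\subset\R^{m}$ and $0<a\le1$. If $v(A,tx)\le vx^{-a}$ for all $x\ge1$, then $A$ can be covered by at most $e^{Cv/a}$ translates of $Ct\sqrt m\,B$.
\end{description}

For a convex symmetric set $K\subset\R^{n}$, let
\[
r(K):=\inf\{t>0:w(K\cap tB)\le t^{2}\}.
\]
If $K$ consists of the vectors $(f(\z_{i})/\sigma)_{i\le n}$ with $f\in\F$, then $\delta(\F)=\sigma r(K)/\sqrt n$. Taking the closure does not change $r(K)$, and $r(K)>0$ unless $K=\{0\}$. The function $w(K\cap tB)$ is nondecreasing in $t$, and $w(K\cap tB)/t$ is nonincreasing. It is therefore continuous, and
\begin{equation}
w(K\cap tB)\le t\,r(K)\quad\text{for }t\ge r(K),\quad\text{with equality at }t=r(K). \label{star}
\end{equation}

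\subsection{Proof of Theorem \ref{thm1}}

For a body $K$, define
\[
\kappa(K):=\inf\big\{\log|\N|+w(D):\ K\subset\N+\tfrac12K+D\big\},
\]
where $\N$ is finite and $D$ is bounded. The inclusion is an analogue of the covering property that defines approximate groups (Tao and Vu, 2006). Inclusions of this form can be added, and $w$ is additive under Minkowski sums. Hence
\begin{equation}
\kappa(K_{1}+\cdots+K_{s})\le\kappa(K_{1})+\cdots+\kappa(K_{s}). \label{kappasub}
\end{equation}

\begin{lemma}\label{lem1}
Let $K$ be a body and $F$ a subspace of codimension at most $k$. Then $K\subset\N+\frac12K+\frac52(K\cap F)$ for some $\N$ with $|\N|\le5^{k}$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $F^{\perp}$. The volumetric covering bound, applied in the span of $QK$, gives $\N\subset K$ with $|\N|\le5^{k}$ and $QK\subset Q\N+\frac12QK$. Given $x\in K$, choose $a\in\N$ and $x'\in K$ with $Q(x-a-x'/2)=0$. Then $x-a-x'/2\in F\cap\frac52K$.
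\end{proof}

\begin{lemma}\label{lem2}
For every body $K$, we have $c\,r(K)^{2}\le\kappa(K)\le Cr(K)^{2}$.
\end{lemma}

\begin{proof}
Write $r=r(K)$, which we may assume to be positive.

\emph{Upper bound.} Let $S$ be the intersection of $r^{-1}K$ with the unit sphere. If $S$ is empty, then $K\subset rB$, and we put $k=0$ and $F=\R^{n}$. Otherwise $\sqrt{2/\pi}\le w(S)\le r$, so that $k:=\lfloor\pi r^{2}/2\rfloor+1\le\pi r^{2}$. By (F1), some $k\times n$ matrix has a kernel $F$ that misses $S$. In both cases $K\cap F\subset rB$, so $w(K\cap F)\le r^{2}$. Lemma \ref{lem1} gives $\kappa(K)\le k\log5+\frac52r^{2}\le Cr^{2}$.

\emph{Lower bound.} Suppose that $K\subset\N+\frac12K+D$, and put $R:=\log|\N|+w(D)$. If $|\N|=1$, taking widths gives $r^{2}\le w(K)\le2R$. So let $R\ge\log2$, and suppose that $r^{2}\ge C_{1}R$ for a large universal constant $C_{1}$.

Since $w(K\cap rB)=r^{2}$, (F2) provides an integer $m\ge cr^{2}$ such that $GK\supset\frac12r^{2}B$ with probability at least $0.99$. Moreover,
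\[
\E[w(GD)]=\E\sup_{x\in D}\langle G'\gamma,x\rangle\le\sqrt m\,w(D).
\]
Fix a realization of $G$ with $GK\supset\frac12r^{2}B$ and $w(GD)\le2\sqrt m\,R$. By (F3), $GD$ is covered by $\exp(CmR^{2}/r^{4})$ translates of $\frac18r^{2}B\subset\frac14GK$. Thus $GK$ is covered by $|\N|\exp(Cm/C_{1}^{2})$ translates of $\frac34GK$. The volume of $GK$ in $\R^{m}$ is positive and finite, so
\[
m\log(4/3)\le R+Cm/C_{1}^{2}\le Cm/C_{1}.
\]
This is impossible when $C_{1}$ is large enough.
\end{proof}

Lemma \ref{lem2} and (\ref{kappasub}) show that
\begin{equation}
r(K_{1}+\cdots+K_{s})^{2}\le C\sum_{j=1}^{s}r(K_{j})^{2}=:\rho^{2} \label{geom}
\end{equation}
for all bodies. For general convex symmetric sets, apply this to the bodies $\overline{K_{j}}\cap tB$. It gives $w(\{\sum_{j}(\overline{K_{j}}\cap tB)\}\cap\rho B)\le\rho^{2}$. Letting $t\to\infty$, we obtain (\ref{geom}) by monotone convergence. This proves Theorem \ref{thm1}. \qed

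\subsection{Two lemmas on the shattering dimension}

If a convex symmetric set $K$ $t$-shatters $J$, then taking half differences shows that the levels may be chosen to be zero. Comparing support functions, we see that the closure of $P_{J}K$ contains $[-t,t]^{J}$.

\begin{lemma}\label{lem3}
Let $K\subset\R^{m}$ be a body with $v(K,t)\le v$. Then
\[
K\subset\N+\tfrac12K+C(K\cap t\sqrt m\,B)\quad\text{for some $\N$ with }\log|\N|\le Cv.
\]
\end{lemma}

\begin{proof}
Choose a set $I$ of coordinates that maximizes $(4t)^{-|I|}\vol(P_{I}K)$, where $\vol(P_{\emptyset}K):=1$. Put $A:=P_{I}K$, which has positive volume.

We first show that $|I|\le2v$. For $i\in I$, maximality gives $\vol(P_{I\setminus\{i\}}K)\le\vol(A)/(4t)$. Let $\mathbf e_{i}$ be the $i$th unit vector. Each line parallel to $\mathbf e_{i}$ meets $A$ in a segment, so
\[
\vol\{A\cap(A-2t\mathbf e_{i})\}\ge\vol(A)-2t\vol(P_{I\setminus\{i\}}K)\ge\vol(A)/2.
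\]
Let $V$ be the intersection of $A$ with a uniformly random translate of the lattice $2t\mathbb Z^{I}$. By the last display, the expected number of pairs of lattice neighbors in $V$ is at least $\frac12|I|\,\E|V|$.

Encode $x\in V$ by the bits $1\{x_{i}>h\}$, where $i\in I$ and $h$ runs over the midpoints between consecutive lattice levels in coordinate $i$. Neighbors differ in exactly one bit. A shattered set of bits uses each coordinate at most once, and the coordinates it uses are $t$-shattered by $K$. So the code has VC dimension at most $v$, and (F4) gives $|I|\le2v$.

Next, let $K_{0}:=\{x\in K:P_{I}x=0\}$. Suppose that $K_{0}$ $h$-shatters a set $J$ of size $k\ge1$, which must be disjoint from $I$. Applying (F5) to $P_{I\cup J}K$ and using maximality, we get
\[
(2h)^{k}\le\vol(P_{J}K_{0})\le\binom{|I|+k}{k}\frac{\vol(P_{I\cup J}K)}{\vol(A)}\le\{4et(1+2v/k)\}^{k}.
\]
For $h=4etx$ with $x\ge1$, this implies $k\le2v/x$. By (F6), $K_{0}$ is covered by $e^{Cv}$ balls of radius $Ct\sqrt m$. Doubling the radius, we may take their centers in $K_{0}$. Hence $K_{0}\subset\N'+C(K\cap t\sqrt m\,B)$ with $\log|\N'|\le Cv$. Now apply Lemma \ref{lem1} with $F=\ker P_{I}$.
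\end{proof}

We also need a lower bound on $\Gamma$. Suppose that the differences $g(x)-g(x')$, $g\in\G$, $t$-shatter $m$ pairs $(x,x')$, where $1\le m\le N$. Then
\begin{equation}
N\Gamma(N,\tau)\ge\tfrac12\min\{t\sqrt{Nm}/\tau,\ m\}. \label{repl}
\end{equation}
To see this, repeat the $l$th pair $N_{l}\ge N/(2m)$ times, with $\sum_{l}N_{l}=N$, and let $S_{l}$ be the sum of the corresponding signs. Choose the $l$th difference to be $\tau a_{l}\,\mathrm{sign}(S_{l})$, with $a_{l}:=\min\{t/\tau,(2N_{l})^{-1/2}\}$. Khintchine's inequality gives $\E|S_{l}|\ge\sqrt{N_{l}/2}$. So this pair contributes at least $2a_{l}\sqrt{N_{l}/2}-N_{l}a_{l}^{2}\ge a_{l}\sqrt{N_{l}/2}$ to $N\Gamma(N,\tau)$. Summing over $l$ gives (\ref{repl}).

\begin{lemma}\label{lem4}
Let $\G$ be convex, symmetric and compact under pointwise convergence, and let $\F:=\{\sum_{j\le s}g_{j}(z_{j}):g_{j}\in\G\}$. There are universal constants $c_{0},c_{1}\in(0,1/2)$ such that:
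\begin{enumerate}
\item[(i)] if $s\Gamma(N,\tau)\le c_{0}$, then $v(\R+\F,\tau)<2N$;
\item[(ii)] if $s\Gamma(N,\tau)>c_{0}$, then $v(\F,c_{1}\tau)\ge c_{1}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $\tau=1$, and write $\Gamma=\Gamma(N,1)$. If $\Gamma=0$, then $\G$ consists of constants by (\ref{repl}), and there is nothing to prove. By (\ref{star}) and Lemma \ref{lem2}, for every body $K\subset\R^{N}$ and $0<a\le1$,
\begin{equation}
b(K\cap2\sqrt N\,B)\ge aN\quad\Longrightarrow\quad\kappa(K)\ge ca^{2}N. \label{big}
\end{equation}

{\bf Part (i)}: Suppose that $\R+\F$ $1$-shatters $2N$ points, and arrange them in $N$ pairs. Let $K_{j}\subset\R^{N}$ be the body of differences of the $j$th component over these pairs. Then $K:=\sum_{j}K_{j}$ contains $[-1,1]^{N}$, so $\kappa(K)\ge cN$ by (\ref{big}).

Inequality (\ref{repl}) with $t=2\sqrt\Gamma$ gives $v(K_{j},2\sqrt\Gamma)\le2N\Gamma$. By Lemma \ref{lem3},
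\[
K_{j}\subset\N_{j}+\tfrac12K_{j}+CD_{j},\qquad\log|\N_{j}|\le CN\Gamma,\qquad D_{j}:=K_{j}\cap2\sqrt{N\Gamma}\,B.
\]
The definition of $\Gamma$ gives $2b(D_{j})-4N\Gamma\le N\Gamma$. Adding the inclusions, we obtain $K\subset\N+\frac12K+D$, where $D$ is a body and $\log|\N|+b(D)\le Cc_{0}N$.

If $D$ $h$-shatters $J$, then $b(D)\ge h|J|$. Thus $v(D,h)\le Cc_{0}N/h$ for all $h>0$. By (F6) with $t=\sqrt{c_{0}}$, the set $D$ is covered by $\exp(C\sqrt{c_{0}}N)$ translates of $C\sqrt{c_{0}N}\,B$. This ball has width at most $C\sqrt{c_{0}}N$. Hence $\kappa(K)\le C\sqrt{c_{0}}N$, a contradiction if $c_{0}$ is small. We fix such a $c_{0}$.

{\bf Part (ii)}: We combine the greedy argument of Jones (1992) with random rearrangements, which play the part of the random rotations in Bourgain et al.\ (1988). Choose $N$ pairs whose body of differences $A\subset\R^{N}$ satisfies
\[
\E\max_{a\in A}\{2\langle\varepsilon,a\rangle-|a|^{2}\}\ge c_{0}N/s.
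\]
Let $U_{1},\dots,U_{s}$ be independent uniformly distributed signed permutation matrices. The body $U_{j}A$ arises by reordering the pairs and swapping the two points in some of them. Use this arrangement for the $j$th variable. Then $K:=\sum_{j}U_{j}A$ is the body of differences of $\F$ over $N$ pairs of design points.

Let $e_{0}$ be an independent Rademacher vector. Define $e_{j}:=e_{j-1}-a_{j}$, where $a_{j}$ is the point of $U_{j}A$ nearest to $e_{j-1}$. Then $|e_{j}|\le\sqrt N$ and $e_{0}-e_{j}\in K\cap2\sqrt N\,B$ for all $j$. The vector $U_{j}'e_{j-1}$ has the law of $(\varepsilon_{i}\xi_{i})_{i\le N}$, where $\xi$ is independent of $\varepsilon$ and
\[
\E\xi_{i}=\beta_{j}:=\E\|e_{j-1}\|_{1}/N\le1.
\]
By Jensen's inequality and the inclusion $\beta_{j}A\subset A$,
\[
\E|e_{j-1}|^{2}-\E|e_{j}|^{2}\ge\E\max_{a\in A}\{2\beta_{j}\langle\varepsilon,a\rangle-|a|^{2}\}\ge\beta_{j}^{2}c_{0}N/s.
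\]
If some $\beta_{j}<1/2$, then $\E\langle e_{0},e_{0}-e_{j-1}\rangle\ge N/2$. Otherwise,
\[
2\E\langle e_{0},e_{0}-e_{s}\rangle\ge N-\E|e_{s}|^{2}\ge c_{0}N/4.
\]
In either case, some realization of $U_{1},\dots,U_{s}$ has $b(K\cap2\sqrt N\,B)\ge c_{0}N/8$. By (\ref{big}), it has $\kappa(K)\ge cc_{0}^{2}N$.

Apply Lemma \ref{lem3} to the values of $\F$ at these $2N$ design points, and take differences in the resulting inclusion. This gives $\kappa(K)\le C\{v(\F,t)+tN\}$ for every $t>0$. Taking $t=c_{1}$ small enough proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Put $\ell:=\log(ed/s)$.

{\bf Upper bound}: Using the responses as fitted values gives risk $\sigma^{2}$, so we may assume that $N:=N^{*}$ is finite. Let $\tau:=\sigma\sqrt{N/n}$. For $|T|=s$, let $M_{T}\subset\R^{n}$ be the set of mean vectors whose nonzero components lie in $T$. It is closed, convex and symmetric, and $v(M_{T},\tau)<2N$ by Lemma \ref{lem4}(i).

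Put $\epsilon:=C_{2}\sigma\sqrt{N+s\ell}$ with $C_{2}$ large. Let $\mathcal M_{T}$ be a maximal $\epsilon$-separated subset of $M_{T}$. Following Le Cam (1973), we discretize the model, and let $\check\mu$ be a point of $\mathcal M:=\bigcup_{T}\mathcal M_{T}$ nearest to $y$.

The points of $\mathcal M_{T}$ in any ball of radius $2^{l}\epsilon$, $l\ge0$, lie in a translate of the body $A:=2M_{T}\cap2^{l+1}\epsilon B$. Since $v(A,2\tau)<2N$, Lemma \ref{lem3} gives
\[
A\subset\N+\tfrac12A+C\sigma\sqrt N\,B,\qquad\log|\N|\le CN.
\]
Iterating $l+3$ times, we cover $A$ by $e^{CN(l+3)}$ balls of radius $\epsilon/4+2C\sigma\sqrt N<\epsilon/2$. A ball of this radius contains at most one point of $\mathcal M_{T}$. Hence every ball of radius $2^{l}\epsilon$ contains at most $\exp\{s\ell+CN(l+3)\}$ points of $\mathcal M$.

Take $\mu_{0}\in\mathcal M$ with $|\mu_{0}-\mu^{*}|\le\epsilon$. If $|x-\mu_{0}|\ge4\epsilon$ and $\check\mu=x$, then $\langle u,x-\mu_{0}\rangle\ge|x-\mu_{0}|^{2}/4$. This event has probability at most $\exp\{-|x-\mu_{0}|^{2}/(32\sigma^{2})\}$. Therefore, for $l\ge2$ and $C_{2}$ large,
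\[
\mathrm P\{2^{l}\epsilon\le|\check\mu-\mu_{0}|<2^{l+1}\epsilon\}\le\exp\Big\{s\ell+CN(l+4)-\frac{4^{l}\epsilon^{2}}{32\sigma^{2}}\Big\}\le e^{-4^{l}}.
\]
It follows that $\E|\check\mu-\mu^{*}|^{2}\le C\epsilon^{2}$, as required.

{\bf Lower bound}: We use one observation twice. Suppose that $\phi_{1},\dots,\phi_{m}$ are orthonormal under the uniform distribution on some $m\le n$ points. Suppose also that, on these points, the model contains $a\sum_{l}\omega_{l}\phi_{l}$ for all $\omega\in\{\pm1\}^{m}$, where $a\le\sigma/\sqrt n$. Then
\begin{equation}
\mathcal R(n,d,s)\ge cma^{2}. \label{assouad}
\end{equation}
Indeed, repeat each point between $n/(2m)$ and $2n/m$ times. The squared empirical norm is then within a factor two of the squared norm under the uniform distribution. Neighboring hypotheses have Kullback--Leibler divergence at most $4$, and Assouad's lemma applies.

First, let $N:=\min\{N^{*}-1,n\}$, and suppose that $N\ge1$. By Lemma \ref{lem4}(ii), the class $\F$ $c_{1}\sigma\sqrt{N/n}$-shatters $m:=\lceil c_{1}N\rceil\le N$ points. Take $\phi_{l}$ to be $\sqrt m$ times the indicator of the $l$th point, and $a=c_{1}\sigma/\sqrt n$. Then (\ref{assouad}) gives $\mathcal R\ge c\sigma^{2}N/n$.

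Second, let $k:=\min\{\lfloor\ell\rfloor,n\}$, and let $h$ be the largest power of two not exceeding $\min\{s,n/k\}$. Then $h2^{k-1}\le d$ and $\frac14\min\{s\ell,n\}\le hk\le n$. Let $W$ be an $h\times h$ Hadamard matrix. Index $hk$ design points by $(i,l)$ with $i\le h$ and $l\le k$. Index $h2^{k-1}$ variables by $(j,\omega)$ with $j\le h$, $\omega\in\{\pm1\}^{k}$ and $\omega_{1}=1$.

Take $g,x,x'$ as in the theorem. At the point $(i,l)$, give the variable $(j,\omega)$ the value $x$ if $W_{ij}\omega_{l}=1$, and $x'$ otherwise. Use one variable for each $j$, with a multiple of $g$ of either sign as its component, and adjust the intercept. The model then contains all functions
\[
(i,l)\mapsto\frac{\sigma}{2}\sqrt{\frac kn}\sum_{j=1}^{h}W_{ij}\omega_{jl},\qquad\omega_{jl}\in\{\pm1\}.
\]
They form a hypercube as above, with $m=hk$ and $a=\sigma/(2\sqrt n)$. Hence $\mathcal R\ge c\sigma^{2}\min\{s\ell,n\}/n$. Since $s\ell\ge1$, the two lower bounds together prove the theorem. \qed

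\appendix

\section{Proofs of Theorem \ref{thm2} and the corollaries}

For a convex symmetric set $K\subset\R^{n}$, put $Z_{K}(\xi):=\sup_{x\in K}\{2\langle\xi,x\rangle-|x|^{2}\}$.

\begin{lemma}\label{lemA}
Under (C2), $\E\exp\{Z_{K}(u/\sigma)/8\}\le2\exp\{3r(K)^{2}/8\}$.
\end{lemma}

\begin{proof}
The function $\exp(Z_{K}/8)$ is convex, so by Lemma \ref{lemC} we may replace $u/\sigma$ by $\gamma$. Assume $r=r(K)>0$, and let $S:=r^{-1}\sup_{x\in K\cap rB}\langle\gamma,x\rangle$. For $x\in K$ we have $\langle\gamma,x\rangle\le S\max\{r,|x|\}$. Hence
\[
Z_{K}(\gamma)\le r^{2}+S^{2}\le3r^{2}+2(S-r)_{+}^{2}.
\]
Now $S$ is a $1$-Lipschitz function of $\gamma$ with mean $r$. Gaussian concentration gives $\mathrm P(S>r+x)\le e^{-x^{2}/2}$, and so $\E\exp\{(S-r)_{+}^{2}/4\}\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $K_{T}$ be the set of values on the design of $\R+\sum_{j\in T\cup T^{*}}\G_{j}$, divided by $\sigma$. The vector $x$ of values of $(\hat\mu-\mu^{*})/(2\sigma)$ belongs to some $K_{T}$ with $|T|=s$. Optimality of $\hat\mu$ gives $|x|^{2}\le\langle u/\sigma,x\rangle$. Thus $|x|^{2}\le\max_{T}Z_{K_{T}}(u/\sigma)$. By Jensen's inequality and Lemma \ref{lemA},
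\[
\E|x|^{2}\le3\max_{T}r(K_{T})^{2}+8\log\Big\{2\binom ds\Big\}.
\]
The first assertion follows from (\ref{geom}).

Under (C4), (F6) bounds the entropy of $\G$ at radius $t$, in every empirical $L_{2}$ norm, by a constant times $t^{-1/\nu}$. For $\nu>1/2$, Dudley's integral shows that the expectation in the definition of $\delta_{j}$ is $\lesssim n^{-1/2}\delta^{1-1/(2\nu)}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\G_{j}:=\{g:I_{j}(g)\le1\}$. For a set $T$ and positive integers $k=(k_{j})_{j\in T}$, let $K_{T,k}$ be the set of values of $\R+\sum_{j\in T}k_{j}\G_{j}$, divided by $\sigma$. Since $k_{j}\G_{j}$ is a sum of $k_{j}$ copies of $\G_{j}$, inequality (\ref{geom}) gives
\[
r(K_{T,k})^{2}\le C\Big(1+\frac{n}{\sigma^{2}}\sum_{j\in T}k_{j}\delta_{j}^{2}\Big).
\]
Apply Lemma \ref{lemA}, Markov's inequality and a union bound with weights $\pi(T)\prod_{j}2^{-k_{j}}$. If $A$ is large enough, then with probability at least $1-e^{-t}$, for all $T$ and $k$,
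\begin{equation}
\frac{\sigma^{2}}{n}Z_{K_{T,k}}(u/\sigma)\le\sum_{j\in T}k_{j}\lambda_{j}^{2}+\frac{C\sigma^{2}}{n}\Big\{1+t+\log\frac1{\pi(T)}\Big\}. \label{event}
\end{equation}

The penalty in (\ref{pls}) is convex. So the criterion at $\mu$ exceeds its minimum by at least $\frac12\|\tilde\mu-\mu\|_{2,n}^{2}$. Expanding the squares, we get
\begin{multline*}
\|\tilde\mu-\mu^{*}\|_{2,n}^{2}+2\sum_{j\in\hat T}\lambda_{j}^{2}I_{j}(\tilde g_{j})^{p}\le\|\mu-\mu^{*}\|_{2,n}^{2}+2\sum_{j\in\hat T}\lambda_{j}^{2}I_{j}(g_{j})^{p}\\
+\Big[\frac2n\sum_{i}u_{i}(\tilde\mu-\mu)(\z_{i})-\|\tilde\mu-\mu\|_{2,n}^{2}\Big].
\end{multline*}
The bracket is at most the left side of (\ref{event}) with $T=\hat T$ and $k_{j}=\lfloor I_{j}(\tilde g_{j})+I_{j}(g_{j})\rfloor+1$. Since $k_{j}\le3+I_{j}(\tilde g_{j})^{p}+I_{j}(g_{j})^{p}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
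Write $\tau=\sigma\sqrt{N/n}$, $\Gamma_{N}=\Gamma(N,\tau)$ and $m_{0}=n^{1/(2\nu+1)}$. Let $K\subset\R^{N}$ be the body of differences of $\G/\tau$ over any $N$ pairs, so that $N\Gamma_{N}$ is the supremum of $\E Z_{K}(\varepsilon)$ over the pairs. By (F6), the Euclidean entropy of $K$ at radius $t$ is $\lesssim(\sqrt n/t)^{1/\nu}$. By (C4), for every $m\ge1$ the differences of $\G$ $t$-shatter $m$ pairs with $t\gtrsim m^{-\nu}$.

Let $\nu>1/2$. Dudley's integral gives $r(K)^{2}\lesssim m_{0}$. Rademacher variables satisfy (C2) with $\sigma=11$, and $Z_{K}(\varepsilon)\le121Z_{K}(\varepsilon/11)$. Lemma \ref{lemA} therefore gives $\Gamma_{N}\lesssim m_{0}/N$. Conversely, (\ref{repl}) with $m=\min\{N,\lceil m_{0}\rceil\}$ gives $\Gamma_{N}\ge\min\{1/2,c'm_{0}/N\}$, where $c'>0$ depends only on $\G$ and $\sigma$. Since $c_{0}<1/2$, we obtain $N^{*}\asymp sm_{0}$.

Let $\nu<1/2$. Dudley's integral, truncated at $t=\sqrt nN^{-\nu}$, gives $w(K)\lesssim\sqrt nN^{1/2-\nu}$. Since $\E Z_{K}(\varepsilon)\le2b(K)$, we have $\Gamma_{N}\lesssim\sqrt nN^{-\nu-1/2}$. Conversely, (\ref{repl}) with $m=N$ gives $\Gamma_{N}\ge\min\{1/2,c'\sqrt nN^{-\nu-1/2}\}$. Hence $N^{*}\asymp(s^{2}n)^{1/(2\nu+1)}$.

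The condition on $g(x)-g(x')$ in Theorem \ref{thm3} was used only in the last hypercube, where $k\le n$. Under (C4), $\G$ contains a nonconstant function, so that hypercube is always available after shrinking it by a factor that depends only on $\G$ and $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

{\bf Upper bound}: Let $\Psi(\theta):=\frac12\|\theta\|_{q}^{2}$ on $H^{d}$, and recall that $q\ge2$. At $\theta\ne0$, its second derivative in the direction $\xi$ is at most
\[
(q-1)\|\theta\|_{q}^{2-q}\sum_{j}\|\theta_{j}\|_{H}^{q-2}\|\xi_{j}\|_{H}^{2}\le(q-1)\|\xi\|_{q}^{2},
\]
where we dropped a nonpositive term and used H\"older's inequality. By continuity, it follows for all $\theta$ and $\xi$ that
\[
\Psi(\theta+\xi)\le\Psi(\theta)+\langle\nabla\Psi(\theta),\xi\rangle+\tfrac{q-1}{2}\|\xi\|_{q}^{2}.
\]
Put $\Phi_{t}:=(k_{H}(z_{tj},\cdot))_{j\le d}$ and $\bm g:=(g_{j}^{*})_{j\le d}$. Then
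\[
f_{t}(\z_{t})=\langle\nabla\Psi(\theta_{t}),\Phi_{t}\rangle,\qquad\mu^{*}(\z_{t})=\langle\bm g,\Phi_{t}\rangle,\qquad\|\Phi_{t}\|_{q}^{2}\le3d^{2/q}.
\]
Let $a_{t}:=(\hat\mu^{(t)}-\mu^{*})(\z_{t})$, $e_{t}:=(f_{t}-\mu^{*})(\z_{t})$ and $V_{t}:=\Psi(\theta_{t})-\langle\bm g,\theta_{t}\rangle$. Since $\theta_{t+1}=\theta_{t}+\eta(a_{t}-e_{t})\Phi_{t}$, the choice of $\eta$ gives
\[
V_{t+1}-V_{t}\le\eta(a_{t}-e_{t})e_{t}+\frac\eta2(a_{t}-e_{t})^{2}=\frac\eta2(a_{t}^{2}-e_{t}^{2}).
\]
We have $V_{n_{0}+1}=0$ and $V_{n+1}\ge-\frac12\|\bm g\|_{q/(q-1)}^{2}\ge-\frac12L^{2}s^{2-2/q}$. Summing over $t$ and using $(d/s)^{2/q}\le e$, we obtain
\[
\sum_{t>n_{0}}e_{t}^{2}\le\sum_{t>n_{0}}a_{t}^{2}+6eL^{2}s^{2}\log(ed/s).
\]
The function $f_{t}$ is independent of $\z_{t}$, so $\E e_{t}^{2}=\E\|f_{t}-\mu^{*}\|_{2}^{2}$. By exchangeability, $\E a_{t}^{2}=\E\|\hat\mu^{(t)}-\mu^{*}\|_{2,t}^{2}$. Jensen's inequality now yields
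\[
\E\|\bar\mu-\mu^{*}\|_{2}^{2}\le\max_{n_{0}<t\le n}\E\|\hat\mu^{(t)}-\mu^{*}\|_{2,t}^{2}+\frac{12eL^{2}s^{2}\log(ed/s)}{n}.
\]
It remains to apply Corollary \ref{cor1} conditionally on the design.

{\bf Lower bound}: For the first term, let $P$ be uniform. Take a smooth $\psi$ supported in $(0,1)$ with $\int\psi=0$ and $\int\psi^{2}=1$, and let $m:=\lceil n^{1/(2\nu+1)}\rceil$. The $sm$ functions $\sqrt m\,\psi(mz_{j}-l)$, $1\le j\le s$, $0\le l<m$, are orthonormal. Their linear combinations with coefficients $\pm c'/\sqrt n$ belong to $\mathcal S$ if $c'$ is a small constant. Assouad's lemma gives a risk $\gtrsim sm/n$.

For the second term, put $h:=\lfloor s/2\rfloor\ge s/3$ and
\[
k:=\min\{\lfloor\log_{2}(d/h)\rfloor,n\}\ge\tfrac12\log(ed/s).
\]
Choose disjoint sets $A_{\omega}\subset\{1,\dots,d\}$ of size $h$, indexed by $\omega\in\{0,1\}^{k}$. Let $U$ be uniform on $[0,1]$. Independently, let $J$ take each of the values $1,\dots,k,\infty$ with probability $1/(4n)$, and the value $0$ otherwise.

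If $J=\infty$, draw $\z$ uniformly from the cube. If $J=0$, set all $z_{j}=U$. If $1\le J\le k$, set $z_{j}=1-U$ when $j\in A_{\omega}$ for some $\omega$ with $\omega_{J}=1$, and set $z_{j}=U$ for all other $j$. This law has full support and uniform marginals. The function
\[
\mu_{\omega}(\z):=L\Big(\sum_{j\in A_{\omega}}z_{j}-\sum_{j\in A_{(0,\dots,0)}}z_{j}\Big)
\]
belongs to $\mathcal S$. It vanishes when $J=0$, and equals $Lh\omega_{l}(1-2U)$ when $J=l\in\{1,\dots,k\}$.

Give $\omega$ the uniform prior, and reveal $(J,U)$ for each observation and for the new point. For each $l$, with probability at least $1/2$ no observation has $J\in\{l,\infty\}$. On this event, the posterior of $\omega_{l}$ is uniform. The Bayes risk is therefore at least
\[
k\cdot\frac1{4n}\cdot\frac12\cdot\frac{L^{2}h^{2}}{4}\,\E(1-2U)^{2}=\frac{kL^{2}h^{2}}{96n}\gtrsim\frac{s^{2}\log(ed/s)}{n}.
\]
This completes the proof. \qed

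\section{On condition (C2)}

Kato (2012, Appendix C) pointed out that his argument loses a factor $\log n$ for general subgaussian errors, because it needs concentration of a supremum around its own mean. Tan and Zhang (2019) avoid this loss by chaining. We need only the following standard comparison with normal errors.

\begin{lemma}\label{lemC}
Under (C2), $\E[f(u)]\le\E[f(\sigma\gamma)]$ for every convex $f:\R^{n}\to[0,\infty)$.
\end{lemma}

\begin{proof}
By independence, we may replace one coordinate at a time, so let $n=1$. Case (b) follows from Jensen's inequality. In case (a), for $a\ge0$,
\[
\E(\pm u-a)_{+}\le\int_{a}^{\infty}2e^{-81x^{2}/\sigma^{2}}dx\le\frac{\sqrt\pi\,\sigma}{9}e^{-a^{2}/\sigma^{2}},
\]
whereas
\[
\E(\sigma\gamma-a)_{+}\ge\frac{\sigma}{\sqrt{2\pi}}\int_{0}^{\infty}xe^{-x^{2}-a^{2}/\sigma^{2}}dx=\frac{\sigma}{2\sqrt{2\pi}}e^{-a^{2}/\sigma^{2}}.
\]
Note that $\sqrt\pi/9<1/(2\sqrt{2\pi})$. Both variables are centered, and every convex function is an affine function plus a nonnegative mixture of the functions $(\pm x-a)_{+}$, $a\ge0$. The lemma follows.
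\end{proof}

\end{document}
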